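\documentclass[a4paper]{article}
\usepackage{mathptmx}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\cETR}{\ensuremath{\exists\RR}}
\newcommand{\AndOr}{\textup{\textsc{AndOr}}}
\newcommand{\ETRINV}{\textup{\textsc{ETR-Inv}}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Nout}{\operatorname{N}^+}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\term}[1]{\mathtt{#1}}
\newcommand{\nd}[3]{[#1\colon #2,\,#3]}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sW}{\mathsf{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

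\begin{document}

\title{\cETR-Completeness of Stationary Nash Equilibria\\
in Three-Player Perfect Information Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine how many players make it \cETR-complete to decide whether a
  perfect information recursive game has a stationary Nash equilibrium meeting
  given payoff demands. The problem is \NP-complete for two players and
  \cETR-complete for three or more. Hardness for \cETR\ was previously known for
  7~players, and for 13~players in deterministic games. Our 3-player games are
  deterministic and acyclic, all their rewards are 0 or~1, and the demands are
  fixed to $(1,\frac12,\frac12)$. The upper bound for two players covers all
  perfect information stochastic mean-payoff games. Both results hold for
  subgame perfect equilibria as well. We obtain the same threshold for deciding
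  whether a recursive game has any stationary Nash equilibrium. Finally, when
  the number of players is part of the input, the problem with payoff demands
  is \cETR-complete even for tree games.
\end{abstract}

\section{Introduction}
A game typically has many Nash equilibria (NE), and these need not be equally
good for the players. One is therefore led to ask whether a given game has a NE
that gives each player at least a prescribed \emph{payoff demand}. The
difficulty of this question depends on the model of games and, within a model,
on the number of players. For games in strategic form the dependence is known
exactly. Gilboa and Zemel~\cite{GZ} proved \NP-completeness for two players, and
Garg~et~al.~\cite{GMVY} proved \cETR-completeness for three or more.

For games of perfect information the picture has been less complete.
Littman~et~al.~\cite{LRTZ} showed \NP-hardness for two-player games on trees
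with chance nodes. Ummels and Wojtczak~\cite{UW1,UW2} studied stochastic games
on general graphs, among them \emph{recursive games}, where rewards are only
given at terminal nodes. They found the problem to be undecidable for
unrestricted strategies, and in PSPACE for stationary strategies. For stationary
NE they also proved \textsc{SqrtSum}-hardness with 4~players, and with 8~players
in deterministic games. Hansen and S{\o}lvsten~\cite{HS} then showed that the
problem for stationary NE is \cETR-complete, even for acyclic games. Their
reduction uses 7~players, and 13~players if the game is to be deterministic.

We know of no later improvement of these numbers, although there have been signs
of algebraic difficulty with fewer players. Asadi~et~al.~\cite{ABCT}, in a study
of the approximate problem, gave 5-player games where exact equilibria meeting
the constraints need doubly exponentially small probabilities. Hansen and
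Nie~\cite{HN} considered the search problem for \emph{discounted} perfect
information games, without demands. They proved PPAD-membership for two players,
gave 3-player games with only irrational stationary NE, and proved
\textsc{SqrtSum}-hardness for 4~players.

Our main result is that deciding existence of a stationary NE meeting given
payoff demands is \cETR-complete for 3-player recursive games. It holds for
games that are at the same time deterministic, acyclic, and have all rewards in
$\{0,1\}$. We complement it by showing that for two players the problem is in
\NP, even for mean-payoff games with cycles and chance nodes. Three is thus the
least possible number of players, unless $\NP=\cETR$. Both results also hold for
stationary subgame perfect equilibria.

We take one basic device from~\cite{UW2,HS}: an indifferent player does all the
randomizing, and two players with opposite interests pin down the probabilities
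by threatening to leave. In~\cite{HS} a separate pair of players is used for
each of the two factors of a product, a third pair checks the polynomials, and
six more players remove the chance nodes. Two changes let a single pair do all
of this. First, we move the arithmetic off the equilibrium path. A
multiplication is checked by a single random choice that has to deter two
different players at two different places of the game. Second, we arrange all
checks along one path, in such a way that the checks already passed force play
to go on to the next. Then there are no chance nodes to remove.

The other \cETR-completeness results of~\cite{HS}, which use 7, 8 or~13 players,
also hold for three. These concern equilibria where a given player wins almost
surely, existence of any stationary NE in cyclic games, and mean-payoff games.
Hansen and S{\o}lvsten also left open whether the problem with payoff demands is
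in \NP\ for multi-player tree games. We show that it is \cETR-complete when the
number of players is part of the input.

\section{Preliminaries}
We mostly follow the terminology of~\cite{HS}. Vectors are compared
componentwise, and all numbers in an input are rational.

\subsection{Perfect Information Stochastic Games}
An $m$-player game is played on a finite digraph $D=(V,A)$ from an initial node
$u_0$. We write $\Nout(u)$ for the set of successors of $u$. Nodes without
successors are \emph{terminals}. The other nodes are partitioned into sets
$V_0,V_1,\dots,V_m$. At a \emph{chance node} $u\in V_0$ the next node is drawn
from a given distribution on $\Nout(u)$, and at $u\in V_i$, $i\geq1$, it is
chosen by Player~$i$. A play that enters a terminal stays there, so every play
is an infinite sequence $(u_k)_{k\ge0}$. The game is \emph{deterministic} if
$V_0=\emptyset$, \emph{acyclic} if $D$ is acyclic, and a \emph{tree game} if $D$
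is a tree rooted at $u_0$.

\subsubsection{Utility Functions}
In a \emph{mean-payoff game} Player~$i$ has a reward function
$r_i\colon V\to\QQ$, and the utility of a play is
$\liminf_{K\to\infty}\frac1K\sum_{k<K}r_i(u_k)$. A \emph{recursive game} is the
special case where only terminals have non-zero rewards. In a \emph{reach-a-set
game} Player~$i$ has utility~1 if the play visits a given set of nodes, and in a
\emph{stay-in-a-set game} if it never leaves a given set of safe nodes. The set
may depend on $i$, and the utility is otherwise~0. A recursive game with rewards
in $\{0,1\}$ is a reach-a-set game. The \emph{payoff} of a player is the
expected utility.

\subsubsection{Strategies and Equilibria}
A strategy of Player~$i$ maps each finite history ending in a node $u\in V_i$ to
a distribution on $\Nout(u)$. It is \emph{stationary} if the distribution
depends only on $u$, and \emph{positional} if it moreover never randomizes. A
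strategy profile is a NE if no player can obtain a larger payoff by changing to
another strategy, stationary or not. It is a \emph{subgame perfect equilibrium}
(SPE) if it induces a NE after every finite history. It \emph{meets the demands}
$L\in\QQ^m$ if each Player~$i$ has payoff at least $L_i$.

Fix a stationary profile $\tau$ in a mean-payoff game. Let $\tau_u$ be the
distribution of the node following $u$, and for $f\colon V\to\RR$ write
$\tau_u\cdot f=\sum_w\tau_u(w)f(w)$. Let $U_i(u)$ be the payoff of Player~$i$
when play starts in $u$, and let $U(u)=(U_1(u),\dots,U_m(u))$. Let
$B_i(u)\geq U_i(u)$ be the supremum of the payoffs that Player~$i$ can obtain
from $u$ when the others follow $\tau$. Utilities do not depend on finite
prefixes of the play. Hence at non-terminal nodes we have
$U_i(u)=\tau_u\cdot U_i$ and
\begin{equation}\label{EQ:Bellman}
  B_i(u)=\max_{w\in\Nout(u)}B_i(w)\quad\text{if }u\in V_i,
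  \qquad
  B_i(u)=\tau_u\cdot B_i\quad\text{if }u\notin V_i .
\end{equation}
We call a node \emph{reached} if play according to $\tau$ visits it with
positive probability, and \emph{accessible} if $D$ has a path to it from $u_0$.

\begin{lemma}\label{LEM:Basic}
  The profile $\tau$ is a NE if and only if $B_i(u)=U_i(u)$ for all $i$ and all
  reached nodes $u$. It is a SPE if and only if this holds at all accessible
  nodes.
\end{lemma}
\begin{proof}
  By definition, $\tau$ is a NE of the game started in $u$ if and only if
  $B_i(u)=U_i(u)$ for all $i$. It remains to note that if $B_i(u)>U_i(u)$ at a
  reached node $u$, then Player~$i$ gains by changing strategy at the first
  visit to $u$.
\end{proof}

\subsection{The Existential Theory of the Reals}
The class \cETR\ consists of the problems that reduce in polynomial time to
deciding the truth of existential first-order sentences over the ordered field
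$\RR$~\cite{SS}. It contains \NP. Abrahamsen, Adamaszek and Miltzow~\cite{AAM}
proved that the following problem \ETRINV\ is \cETR-complete: given equations of
the forms $X=1$, $X+Y=Z$ and $XY=1$, decide whether they have a solution with
all variables in $[\frac12,2]$.

Our games will compute the probabilities of the conjunction and of the
disjunction of two independent events. We therefore write
\[
  a\oplus b=1-(1-a)(1-b)=a+(1-a)b .
\]
Both $ab$ and $a\oplus b$ are non-decreasing in each argument on $[0,1]^2$. An
instance of the problem \AndOr\ is a system $\calS$ of equations of the forms
$x_k=x_ix_j$ and $x_k=x_i\oplus x_j$ in variables $x_0,\dots,x_n$, where the
indices $i,j,k$ need not be distinct. We require that $\calS$ contains
\begin{equation}\label{EQ:Squares}
  x_1=x_0x_0,\qquad x_2=x_1x_1,\qquad x_3=x_2x_2 .
\end{equation}
A \emph{solution} of $\calS$ is a vector $x\in[2^{-8},\frac12]^{n+1}$ with
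$x_0=\frac12$ that satisfies all the equations. The problem is to decide whether
a solution exists.

\begin{proposition}\label{PROP:AndOr}
  \AndOr\ is \cETR-complete.
\end{proposition}
\begin{proof}
  Membership is clear, and for hardness we reduce from \ETRINV. The
  equations~\eqref{EQ:Squares} give $x_1=\frac14$, $x_2=\frac1{16}$ and
  $x_3=2^{-8}$. Add variables $\alpha,\beta$ with $\alpha=x_0x_1$ and
  $\alpha=x_2\oplus\beta$, so that $\alpha=\frac18$ and $\beta=\frac1{15}$.

  Represent each variable $X$ by a variable $\bar X$, standing for $X/4$, and
  add a variable $\bar X'$ with $x_2=\bar X\bar X'$. This equation can be
  satisfied within the permitted range exactly when
  $\bar X\in[\frac18,\frac12]$, that is, when $X\in[\frac12,2]$. Replace $X=1$
  by $\bar X=x_0x_0$, and $XY=1$ by $x_2=\bar X\bar Y$. Replace $X+Y=Z$ by
  \[
    p=\beta\bar Y,\qquad p=t\bar X,\qquad s=x_2\oplus t,\qquad
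    q=x_2\bar Z,\qquad q=s\bar X ,
  \]
  where $p,t,s,q$ are new variables. The first four equations say that
  \begin{gather*}
    p=\frac{\bar Y}{15}\in\Bigl[\frac1{120},\frac1{30}\Bigr],\qquad
    t=\frac{\bar Y}{15\bar X}\in\Bigl[\frac1{60},\frac4{15}\Bigr],\\
    s=\frac{\bar X+\bar Y}{16\bar X}\in\Bigl[\frac5{64},\frac5{16}\Bigr],\qquad
    q=\frac{\bar Z}{16}\in\Bigl[\frac1{128},\frac1{32}\Bigr].
  \end{gather*}
  These values are in the permitted range, and the fifth equation then says
  that $\bar X+\bar Y=\bar Z$.
\end{proof}

\section{\texorpdfstring{\cETR}{ER}-Completeness for Three Players}
\label{SEC:Three}

\begin{theorem}\label{THM:Main}
  For every fixed $m\geq3$, deciding whether an $m$-player recursive game has a
  stationary NE meeting given payoff demands is \cETR-complete. For $m=3$ this
  holds even for deterministic acyclic games with all rewards in $\{0,1\}$ and
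  the fixed demands $L=(1,\frac12,\frac12)$. Both statements remain true with
  SPE in place of NE.
\end{theorem}

Membership in \cETR\ is known for NE and SPE, even when $m$ is part of the
input~\cite[Theorem~1]{HS}. It rests on the encoding of Ummels and
Wojtczak~\cite{UW2}. Since we may add players who never move, it suffices to
prove hardness for $m=3$. In the rest of this section $L=(1,\frac12,\frac12)$,
and $\calS$ is an instance of \AndOr. We first construct a game $\calG(\calS)$
for the case of NE, and adapt it to SPE in Section~\ref{SEC:SPE}.

We name a terminal by its reward vector, so that $\term{101}$ gives reward~1 to
Players~1 and~3 and reward~0 to Player~2. We write $\nd{i}{u}{w}$ for a
Player~$i$ node with \emph{first} successor $u$ and \emph{second} successor $w$.
Given a stationary profile, the \emph{threat point} of a node $u$ is
\[
  P(u)=(B_2(u),B_3(u)) .
\]
By~\eqref{EQ:Bellman}, the threat point of a Player~1 node is the average of the
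threat points of its successors, weighted by the probabilities of choosing them.

The game consists of a main path and three kinds of gadgets. Player~1 receives
reward~0 in every terminal of the gadgets. The first gadget is the
\emph{variable node}
\[
  v_j=\nd{1}{\term{010}}{\term{001}},\qquad j=0,\dots,n .
\]
We let $y_j$ denote the probability of its first successor. Then
$P(v_j)=(y_j,1-y_j)$.

The second gadget projects this point onto the sides of the unit square. For
each $j$ there are four \emph{side nodes} $\sS_j,\sE_j,\sN_j,\sW_j$ of index
$j$, given in Table~\ref{TAB:Side} together with their \emph{targets}. We call a
side node \emph{sound} if its threat point is at least its target, and
\emph{exact} if the two are equal.

\begin{table}[ht]
  \centering
  \begin{tabular}{ccccc}
    \toprule
    Node & Target & In $\calG(\calS)$ & In $\calG'(\calS)$ & Checker\\
    \midrule
    $\sS_j$ & $(y_j,0)$   & $\nd{2}{\term{000}}{v_j}$
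            & $\nd{1}{\term{010}}{\term{000}}$ & 2\\
    $\sE_j$ & $(1,1-y_j)$ & $\nd{2}{v_j}{\term{011}}$
            & $\nd{1}{\term{010}}{\term{011}}$ & 3\\
    $\sN_j$ & $(y_j,1)$   & $\nd{3}{v_j}{\term{011}}$
            & $\nd{1}{\term{011}}{\term{001}}$ & 2\\
    $\sW_j$ & $(0,1-y_j)$ & $\nd{3}{\term{000}}{v_j}$
            & $\nd{1}{\term{000}}{\term{001}}$ & 3\\
    \bottomrule
  \end{tabular}
  \caption{The side nodes. The last two columns are used only in
    Section~\ref{SEC:SPE}.}
  \label{TAB:Side}
\end{table}

\begin{lemma}\label{LEM:Side}
  Under any stationary profile of $\calG(\calS)$ every side node is sound. It is
  exact if its owner chooses the first successor with probability~1.
\end{lemma}
\begin{proof}
  Let $q$ be the probability of the second successor. By~\eqref{EQ:Bellman} the
  threat points of $\sS_j,\sE_j,\sN_j,\sW_j$ are, respectively,
  \[
    (y_j,\,q(1-y_j)),\quad (1,\,1-y_j+qy_j),\quad
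    (y_j+q(1-y_j),\,1),\quad (qy_j,\,1-y_j) . \qedhere
  \]
\end{proof}

The third gadget does the arithmetic. Split each equation of $\calS$ into two
inequalities. Each inequality gets its own \emph{test node} $w$ and a pair of
indices $(k_2,k_3)$, as given in Table~\ref{TAB:Test}. The indices tell where on
the main path Player~2 and Player~3 will be able to leave to $w$.

\begin{table}[ht]
  \centering
  \begin{tabular}{cccc}
    \toprule
    Inequality & Test node $w$ & $(k_2,k_3)$ & $Q(p)$\\
    \midrule
    $x_k\geq x_ix_j$ & $\nd{1}{\sS_j}{\term{001}}$ & $(k,i)$
      & $(px_j,\;1-p)$\\
    $x_k\leq x_ix_j$ & $\nd{1}{\sE_j}{\term{001}}$ & $(i,k)$
      & $(p,\;1-px_j)$\\
    $x_k\geq x_i\oplus x_j$ & $\nd{1}{\term{010}}{\sN_j}$ & $(k,i)$
      & $(p\oplus x_j,\;1-p)$\\
    $x_k\leq x_i\oplus x_j$ & $\nd{1}{\term{010}}{\sW_j}$ & $(i,k)$
      & $(p,\;1-(p\oplus x_j))$\\
    \bottomrule
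  \end{tabular}
  \caption{The test nodes.}
  \label{TAB:Test}
\end{table}

\begin{lemma}\label{LEM:Test}
  Consider a row of Table~\ref{TAB:Test}, numbers $x_i,x_j,x_k\in[0,1]$, and a
  stationary profile with $y_j=x_j$. Let $p$ be the probability of the first
  successor of $w$.
  \begin{enumerate}
  \item[(a)] If the side nodes of index $j$ are sound and
    $P(w)\leq(x_{k_2},1-x_{k_3})$, then the inequality holds.
  \item[(b)] If the side nodes of index $j$ are exact, $p=x_i$, and the
    inequality holds with equality, then $P(w)=(x_{k_2},1-x_{k_3})$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We have $P(\term{001})=(0,1)$ and $P(\term{010})=(1,0)$. Averaging with the
  target of the side node gives the point $Q(p)$ of the table. Thus
  $P(w)\geq Q(p)$ if the side node is sound and $P(w)=Q(p)$ if it is exact. This
  proves~(b).

  For~(a), let $\circ$ be the operation of the row. We know that
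  $Q(p)\leq(x_{k_2},1-x_{k_3})$. In the first and third rows this reads
  $p\circ x_j\leq x_k$ and $p\geq x_i$, and so $x_k\geq x_i\circ x_j$. In the
  second and fourth rows it reads $p\leq x_i$ and $p\circ x_j\geq x_k$, and so
  $x_k\leq x_i\circ x_j$.
\end{proof}

We now describe the \emph{main path}. A \emph{guard} of Player~$i$ with
\emph{exit} $w$ is a Player~$i$ node with two successors, namely $w$ and the
next node of the path. The path consists of stages $k=0,\dots,n$, shown in
Figure~\ref{FIG:Stage}. Stage $k$ opens with a chain of the following guards,
the first of which we call $s_k$.
\begin{enumerate}
\item[(G1)] A guard of Player~2 and a guard of Player~3, both with exit $v_k$.
\item[(G2)] For every test node $w$ with $k_2=k$, a guard of Player~2 with exit
  $w$. For every test node $w$ with $k_3=k$, a guard of Player~3 with exit $w$.
\item[(G3)] If $k>3$, a guard of Player~2 with exit $v_3$.
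\end{enumerate}
The opening chain is followed by the three nodes
\[
  a_k=\nd{1}{b_k}{\term{101}},\qquad
  b_k=\nd{3}{c_k}{v_0},\qquad
  c_k=\nd{1}{s_{k+1}}{\term{110}},
\]
where $s_{n+1}$ is the terminal $\term{101}$. Thus $b_k$ is a guard with exit
$v_0$. The initial node of $\calG(\calS)$ is $s_0$. The game is deterministic
and acyclic, and its size is linear in that of $\calS$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[>=stealth,
      pl/.style={circle,draw,minimum size=8mm,inner sep=0pt}]
    \node[pl,label=above:$2$,label=left:$\rightarrow$] (s) at (0,0) {$s_k$};
    \node[pl,label=above:$3$] (g) at (1.4,0) {};
    \node (d) at (2.8,0) {$\cdots$};
    \node[pl,label=above:$1$] (a) at (4.4,0) {$a_k$};
    \node[pl,label=above:$3$] (b) at (6.1,0) {$b_k$};
    \node[pl,label=above:$1$] (c) at (7.5,0) {$c_k$};
    \node (n) at (10.1,0) {$s_{k+1}$};
    \node (v) at (0.7,-1.4) {$v_k$};
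    \node (w) at (2.8,-1.4) {\small tests, $v_3$};
    \node (ta) at (4.4,-1.4) {$\term{101}$};
    \node (tb) at (6.1,-1.4) {$v_0$};
    \node (tc) at (7.5,-1.4) {$\term{110}$};
    \path[->]
      (s) edge (g) (g) edge (d) (d) edge (a)
      (a) edge node[above,gray] {\small $2x_k$} (b)
      (b) edge (c)
      (c) edge node[above,gray] {$\frac{1}{2(1-x_{k+1})}$} (n)
      (s) edge (v) (g) edge (v) (d) edge[dashed] (w)
      (a) edge (ta) (b) edge (tb) (c) edge (tc);
  \end{tikzpicture}
  \caption{Stage $k$ of the main path. Owners are written above the nodes. The
    probabilities in gray are those of Lemma~\ref{LEM:Complete}.}
  \label{FIG:Stage}
\end{figure}

Nothing in the graph prevents Player~1 from ending the game early and skipping
the later guards. The next lemma shows that the demands do. In this lemma and
the one after it, all we use about the side nodes beyond the stated hypotheses
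is that Player~1 always receives~0 in them. The lemmas therefore apply to both
versions of the side nodes in Table~\ref{TAB:Side}.

\begin{lemma}\label{LEM:Sound}
  Let $\tau$ be a stationary NE of the game started in $s_0$ with
  $U(s_0)\geq L$, and put $x_k=U_2(s_k)$ for $k=0,\dots,n$.
  \begin{enumerate}
  \item[(a)] If $s_k$ is reached, then $U(s_k)=(1,x_k,1-x_k)$ and $y_k=x_k$.
  \item[(b)] Suppose that the side nodes of index $j$ are sound whenever $s_j$
    is reached and $x_j>0$. Then $x$ is a solution of $\calS$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Player~1 has payoff~1 and receives~0 after any exit. Hence every reached guard
  continues along the path with probability~1, and from every reached node play
  ends in $\term{110}$ or $\term{101}$. So $U_1=1$ and $U_2+U_3=1$ at all
  reached nodes. In particular, the demands give $x_0=\frac12$.

  Suppose $s_k$ is reached. Then so are $a_k$ and all guards of the opening
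  chain of stage $k$, and they all have payoff vector $(1,x_k,1-x_k)$. By
  Lemma~\ref{LEM:Basic} and~\eqref{EQ:Bellman}, the exit $w$ of such a guard
  satisfies
  \begin{equation}\label{EQ:Guard}
    \begin{aligned}
      B_2(w)&\leq x_k &&\text{if the guard belongs to Player~2,}\\
      B_3(w)&\leq 1-x_k &&\text{if the guard belongs to Player~3.}
    \end{aligned}
  \end{equation}
  For the guards (G1) this gives $y_k\leq x_k$ and $1-y_k\leq1-x_k$, which
  proves~(a).

  Now assume the hypothesis of~(b). Applying~\eqref{EQ:Guard} to the guards (G2)
  and using Lemma~\ref{LEM:Test}(a) for both test nodes of an equation, we
  obtain the following.
  \begin{itemize}
  \item[($*$)] An equation $x_k=x_ix_j$ or $x_k=x_i\oplus x_j$ of $\calS$ holds
    provided that $s_i$, $s_j$ and $s_k$ are reached and $x_j>0$.
  \end{itemize}

  We show by induction on $k=0,\dots,n$ that $2^{-8}\leq x_k\leq\frac12$ and
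  that $s_{k+1}$ is reached. In step $k$ we know that $s_0,\dots,s_k$ are
  reached and that $x_j>0$ for $j<k$. If $k\leq3$, then ($*$) applies to the
  first $k$ equations of~\eqref{EQ:Squares} and gives $x_k=2^{-2^k}\geq2^{-8}$.
  If $k>3$, then~\eqref{EQ:Guard} for the guard (G3) gives
  $x_k\geq y_3=x_3=2^{-8}$.

  Since $U_2(a_k)=x_k>0$, Player~1 moves from $a_k$ to $b_k$ with positive
  probability. So the guard $b_k$ is reached, and it continues to $c_k$. By
  Lemma~\ref{LEM:Basic},
  \[
    U_3(c_k)=U_3(b_k)\geq B_3(v_0)=1-y_0=\tfrac12 .
  \]
  It follows that $x_k\leq U_2(b_k)\leq\frac12$. Since Player~3 receives~0 in
  $\term{110}$, it also follows that Player~1 moves from $c_k$ to $s_{k+1}$ with
  positive probability. This completes the induction. Now ($*$) applies to every
  equation of $\calS$.
\end{proof}

\begin{lemma}\label{LEM:Complete}
  Let $x$ be a solution of $\calS$ and put $x_{n+1}=0$. Consider a stationary
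  profile in which all guards continue, and Player~1 chooses the first successor
  with probability
  \[
    x_k\text{ in }v_k,\qquad 2x_k\text{ in }a_k,\qquad
    \frac1{2(1-x_{k+1})}\text{ in }c_k ,
  \]
  and with probability $x_i$ in each test node, where $i$ is as in
  Table~\ref{TAB:Test}. If all side nodes are exact, then
  $U(s_k)=(1,x_k,1-x_k)$ for all $k$, and $B_i=U_i$ on the main path for
  $i=1,2,3$.
\end{lemma}
\begin{proof}
  The given numbers are probabilities, since $0\leq x_k\leq\frac12$. We have
  $U(s_{n+1})=(1,0,1)$. If $U(s_{k+1})=(1,x_{k+1},1-x_{k+1})$, then
  $U(b_k)=U(c_k)=(1,\frac12,\frac12)$, and so $U(s_k)=U(a_k)=(1,x_k,1-x_k)$.
  This gives the payoffs, and $B_1=U_1=1$ on the main path.

  Next, every guard $u$ of Player~$i$ with exit $w$ has $B_i(w)\leq U_i(u)$. For
  (G1) and for $b_k$ we have equality, as $y_k=x_k$ and $y_0=\frac12$. For (G2)
  we have equality by Lemma~\ref{LEM:Test}(b). For (G3) the claim is
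  $2^{-8}\leq x_k$. Going backwards along the path and using~\eqref{EQ:Bellman},
  we get $B_2=U_2$ and $B_3=U_3$ at each of its nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Main} for NE]
  If $\calG(\calS)$ has a stationary NE meeting $L$, then $\calS$ has a solution
  by Lemmas~\ref{LEM:Side} and~\ref{LEM:Sound}. Conversely, given a solution,
  take the profile of Lemma~\ref{LEM:Complete} and choose the first successor in
  every side node. The side nodes are exact by Lemma~\ref{LEM:Side}, so the
  profile is a NE with $U(s_0)=L$. Hardness follows from
  Proposition~\ref{PROP:AndOr}.
\end{proof}

\subsection{Subgame Perfect Equilibria}\label{SEC:SPE}
The NE just constructed is not subgame perfect, because the owners of the side
nodes act against their own interest. We obtain a second game $\calG'(\calS)$ by
handing the side nodes to Player~1, as in the fourth column of
Table~\ref{TAB:Side}. Only Player~1 now moves in the gadgets, so $P=(U_2,U_3)$
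there. One coordinate of the threat point of a side node always agrees with the
target. The other coordinate belongs to the player whom the table lists as the
\emph{checker}, and it has to be verified.

For each side node $\sigma$, with index $j$ and checker $i$, we add the nodes
\[
  g_\sigma=\nd{i}{\sigma}{s_j},\qquad
  f_\sigma=\nd{1}{\term{001}}{g_\sigma},\qquad
  e_\sigma=\nd{3}{f_\sigma}{\term{011}},
\]
and a guard of Player~2 with exit $e_\sigma$; see Figure~\ref{FIG:Check}. These
new guards form a chain leading to $s_0$, and the first of them is the initial
node of $\calG'(\calS)$. No arc leads from an old node to a new one, so the game
is still acyclic.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[>=stealth,
      pl/.style={circle,draw,minimum size=8mm,inner sep=0pt}]
    \node[pl,label=above:$2$,label=left:$\rightarrow$] (u) at (0,0) {};
    \node[pl,label=above:$3$] (e) at (2,0) {$e_\sigma$};
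    \node[pl,label=above:$1$] (f) at (4,0) {$f_\sigma$};
    \node[pl,label=above:$i$] (g) at (6,0) {$g_\sigma$};
    \node (s) at (7.8,0) {$s_j$};
    \node (tu) at (0,-1.4) {\small towards $s_0$};
    \node (te) at (2,-1.4) {$\term{011}$};
    \node (tf) at (4,-1.4) {$\term{001}$};
    \node (tg) at (6,-1.4) {$\sigma$};
    \path[->] (u) edge (e) (e) edge (f) (f) edge (g) (g) edge (s)
      (u) edge (tu) (e) edge (te) (f) edge (tf) (g) edge (tg);
  \end{tikzpicture}
  \caption{Verifying the side node $\sigma$ in $\calG'(\calS)$.}
  \label{FIG:Check}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{THM:Main} for SPE]
  Let $x$ be a solution of $\calS$. Take the profile of
  Lemma~\ref{LEM:Complete}, and in each side node of index $j$ choose the first
  successor with probability $x_j$. This makes the side nodes exact, so
  $B_i=U_i$ on the main path for all $i$. The same holds in the gadgets, where
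  only Player~1 moves and always receives~0. Let the new guards continue, and
  choose the first successor in $g_\sigma$, $f_\sigma$ and $e_\sigma$. Each of
  these choices is optimal for its owner. In $g_\sigma$ the checker $i$ has
  $U_i(\sigma)=U_i(s_j)$. In $f_\sigma$ Player~1 gets~0 either way, and in
  $e_\sigma$ Player~3 gets~1 either way. In a new guard Player~2 gets $\frac12$
  by continuing and~0 by leaving. By~\eqref{EQ:Bellman} we have $B_i=U_i$
  everywhere, so the profile is a SPE with payoff vector $L$.

  Conversely, let $\tau$ be a stationary SPE of $\calG'(\calS)$ meeting $L$. By
  Lemma~\ref{LEM:Basic} and~\eqref{EQ:Bellman}, at an accessible node of
  Player~$i$ only successors maximizing $U_i$ are used. In particular
  $U_3(e_\sigma)=1$ for all $\sigma$. Player~1 wins only in $\term{110}$ and
  $\term{101}$, so at any node $U_1=1$ implies $U_2+U_3=1$. Hence the initial
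  node has payoff vector exactly $L$.

  Suppose a new guard with payoff vector $L$ uses its exit $e_\sigma$ with
  positive probability. Then $U_1(e_\sigma)=1$ and $U_2(e_\sigma)=\frac12$, so
  $U_3(e_\sigma)=\frac12$, a contradiction. By induction along the chain, all
  new guards continue and have payoff vector $L$. Thus $U(s_0)=L$, and
  $U_2(e_\sigma)\leq\frac12$ for all $\sigma$.

  As $\tau$ is a NE from $s_0$, it remains to verify the hypothesis of
  Lemma~\ref{LEM:Sound}(b). Let $s_j$ be reached and $x_j>0$. By
  Lemma~\ref{LEM:Sound}(a) we have $U(s_j)=(1,x_j,1-x_j)$ and $y_j=x_j$. If a
  side node $\sigma$ of index $j$ is not sound, then its checker $i$ has
  $U_i(\sigma)<U_i(s_j)$. So Player~$i$ moves from $g_\sigma$ to $s_j$. Then
  Player~1 moves from $f_\sigma$ to $g_\sigma$, as $U_1(s_j)=1$. Then Player~3
  moves from $e_\sigma$ to $\term{011}$, as $1-x_j<1$. This gives
  $U_2(e_\sigma)=1$, a contradiction. Hence $\calS$ has a solution.
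\end{proof}

\subsection{Almost Sure Winning}
As in~\cite[Section~3.2]{HS}, demands can be replaced by initial threats. In our
games this needs no additional player.

\begin{theorem}\label{THM:Sure}
  Deciding whether an acyclic 3-player recursive game with rewards in $\{0,1\}$
  has a stationary NE in which Player~1 wins almost surely is \cETR-complete,
  even for games with a single chance node. The same is true for stationary SPE.
\end{theorem}
\begin{proof}
  This is the problem with demands $(1,0,0)$, so it is in \cETR. In front of
  $\calG(\calS)$, or of $\calG'(\calS)$ in the case of SPE, put a guard of
  Player~2 and a guard of Player~3. Their common exit is a chance node leading
  to $\term{010}$ and $\term{001}$ with probability $\frac12$ each. In an
  equilibrium where Player~1 has payoff~1 both guards continue, so Players~2
  and~3 have payoff at least $\frac12$. It therefore restricts to an equilibrium
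  of the original game meeting $L$. Conversely, any such equilibrium extends to
  the new game by letting both guards continue.
\end{proof}

\subsection{Existence of Any Stationary NE}
To remove the demands altogether, we let the threats lead to a game without a
stationary NE. This idea is from~\cite{Ummels,HS}. In~\cite{HS} that game is
played by players other than those who make the threats. We avoid this by giving
each player a private copy of it and adjusting the rewards.

Let $H$ be a fixed $m$-player recursive or stay-in-a-set game without a
stationary NE. Let $\gamma_i$ be the value of the zero-sum game on $H$ in which
Player~$i$ maximizes their own payoff and all other players jointly minimize it.
Zero-sum perfect information recursive games have optimal positional strategies
for both sides~\cite{LL}. This covers safety objectives too, by making the
unsafe nodes terminal and subtracting~1 from the utility. In particular
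$\gamma=(\gamma_1,\dots,\gamma_m)$ is rational.

Let $G$ be an acyclic $m$-player game of the same type as $H$, with utilities
depending only on the terminal. The game $G\star H$ starts with a chain of $m$
guards, one for each player, leading to $G$. The exit of the guard of Player~$i$
is the initial node of a separate copy $H_i$ of $H$. In the stay-in-a-set case
the guards are safe for everyone.

\begin{lemma}\label{LEM:Star}
  The game $G\star H$ has a stationary NE if and only if $G$ has a stationary NE
  meeting the demands $\gamma$.
\end{lemma}
\begin{proof}
  A play that enters one of $G,H_1,\dots,H_m$ never leaves it and is evaluated
  as a play of that game. Thus a stationary NE of $G\star H$ restricts to a NE
  of each of these games that is entered with positive probability. So no $H_i$
  is entered, and we obtain a NE of $G$. It meets $\gamma$, since Player~$i$
  could secure $\gamma_i$ by leaving to $H_i$.

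  Conversely, extend a stationary NE of $G$ meeting $\gamma$ as follows. All
  guards continue, and in $H_i$ the players other than $i$ follow an optimal
  positional strategy of the minimizing side, while Player~$i$ uses any
  stationary strategy. Then Player~$i$ gets at most $\gamma_i$ by leaving, and
  cannot gain inside $G$.
\end{proof}

\begin{theorem}\label{THM:Exist}
  Deciding whether a 3-player game has a stationary NE is \cETR-complete for
  each of the following classes: deterministic recursive games, recursive games
  with rewards in $\{0,1\}$, reach-a-set games, and stay-in-a-set games.
\end{theorem}
\begin{proof}
  Membership is contained in~\cite[Theorems~4--7]{HS}. Every play of
  $\calG(\calS)$ ends in a terminal. Applying an increasing affine map to the
  terminal rewards of a player therefore preserves the set of NE, and applies
  the same map to the payoffs.

  Boros~et~al.~\cite{BGMOV} gave a deterministic 3-player recursive game $H$
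  that has no stationary NE, pure or mixed. Obtain $G$ from $\calG(\calS)$ by
  adding $\gamma_i-L_i$ to each terminal reward of Player~$i$. By
  Lemma~\ref{LEM:Star}, the deterministic game $G\star H$ has a stationary NE if
  and only if $\calS$ has a solution.

  For the other classes, recall that a terminal with rewards in $[0,1]^3$ can be
  replaced by a chance node leading to terminals with rewards in $\{0,1\}^3$.
  There is a 3-player recursive game with non-negative rewards and no stationary
  NE~\cite{BG,KFSV}, and after scaling we may thus take its rewards in
  $\{0,1\}$. There is also a 2-player stay-in-a-set game with no stationary
  NE~\cite{HR}, to which we add a third player who never moves. Let $H_0$ be
  either game. Let $H$ start with a chance node that leads, with probability
  $\frac13$ each, to $H_0$, to a terminal where all players win, and to a
  terminal where all players lose. Then $H$ has no stationary NE, and
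  $\gamma\in[\frac13,\frac23]^3$.

  Obtain $G$ from $\calG(\calS)$ by replacing each terminal reward $r$ of
  Player~$i$ by $\gamma_i+(r-L_i)/3\in[0,1]$, and then passing to rewards in
  $\{0,1\}$. Being acyclic, $G$ is both a reach-a-set game and a stay-in-a-set
  game. Again $G\star H$ has a stationary NE if and only if $\calS$ has a
  solution.
\end{proof}

Unlike in Theorem~\ref{THM:Main}, the restrictions cannot be combined here.
Deterministic games with reachability and safety objectives always have a
stationary SPE, as shown by Alluwaym, Main and Schewe~\cite{AMS}.

\subsection{Mean-Payoff Games and \texorpdfstring{$\omega$}{omega}-Regular Objectives}
Recursive games are mean-payoff games, and reaching a set of terminals can be
expressed by each of the standard $\omega$-regular objectives. The encodings
of~\cite{UW1,UW2} give \cETR-membership for these classes of games, as explained
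in~\cite[Section~3.4]{HS}. Theorem~\ref{THM:Main} thus has the following
consequence.

\begin{corollary}
  Deciding existence of a stationary NE meeting given payoff demands is
  \cETR-complete for deterministic 3-player mean-payoff games with rewards in
  $\{0,1\}$, and for deterministic 3-player games with B\"uchi, co-B\"uchi,
  parity, Streett, Rabin, or Muller objectives.
\end{corollary}

\section{Equilibria in Two-Player Games}
We now show that three players are necessary for Theorem~\ref{THM:Main}, unless
$\NP=\cETR$.

\begin{theorem}\label{THM:Two}
  Deciding whether a 2-player mean-payoff game has a stationary NE meeting given
  payoff demands is \NP-complete, and so is the special case of recursive games.
  If such a NE exists, then there is one with rational probabilities of
  polynomial bit length. The same is true for stationary SPE.
\end{theorem}

Hardness is due to Littman~et~al.~\cite{LRTZ} and holds for tree games, for both
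NE and SPE (cf.~\cite[Section~4]{HS}). For membership we use the following
observation. Once the supports are fixed, the probabilities at a node matter
only through one number, the continuation value of the \emph{other} player, and
this number ranges over an interval. Hansen and Nie~\cite{HN} used this
observation to prove PPAD-membership for discounted games. In a mean-payoff game
each player has two values at a node, a gain and a bias, and we need optimality
conditions in which each distribution acts on only one of them. We obtain such
conditions by splitting the usual ones (cf.~\cite{Puterman,UW2}) along end
components.

Regard each terminal as a chance node with a loop. Fix a stationary profile
$\tau$ and a player $i$, and let $\supp(u)$ be the support of $\tau_u$. Call an
arc $(u,w)$ \emph{available} if $u\in V_i$ or $w\in\supp(u)$. A non-empty set
$C\subseteq V$ is an \emph{end component} for Player~$i$ if
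$\supp(u)\subseteq C$ for all $u\in C\setminus V_i$, every node of $C$ has an
available arc into $C$, and the available arcs inside $C$ make $C$ strongly
connected. We use two standard facts about Markov decision processes.
\begin{enumerate}
\item[(F1)] The maximal end components are disjoint and can be computed from the
  supports in polynomial time. Whatever strategy Player~$i$ uses against $\tau$,
  the nodes visited infinitely often almost surely form an end
  component~\cite[Section~10.6]{BK}.
\item[(F2)] Confining Player~$i$ to an end component $C$ gives a communicating
  Markov decision process. Hence there are $g\in\RR$ and $h\colon C\to\RR$ such
  that Player~$i$ can obtain payoff $g$ from every node of $C$, and $g+h(u)$
  equals $r_i(u)+\max_{w\in\Nout(u)\cap C}h(w)$ for $u\in C\cap V_i$ and
  $r_i(u)+\tau_u\cdot h$ for $u\in C\setminus V_i$~\cite[Chapters~8
  and~9]{Puterman}.
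\end{enumerate}

Let $R\subseteq V$ satisfy $\supp(u)\subseteq R$ for all $u\in R$. Let
$R^\infty$ be the union of the recurrent classes of the Markov chain $\tau$ that
lie in $R$. Each recurrent class is an end component. Consider the following
conditions on functions $z,h\colon V\to\RR$.
\begin{enumerate}
\item[(C1)] The function $z$ is constant on each maximal end component.
\item[(C2)] If $u\in V_i$ and $w\in\Nout(u)$, then $z(u)\geq z(w)$, with
  equality if $u\in R$ and $w\in\supp(u)$.
\item[(C3)] If $u\notin V_i$ lies in no end component, then
  $z(u)=\tau_u\cdot z$.
\item[(C4)] If $u\in V_i$ and $w\in\Nout(u)$ lie in the same maximal end
  component, then $z(u)+h(u)\geq r_i(u)+h(w)$, with equality if $u\in R^\infty$
  and $w\in\supp(u)$.
\item[(C5)] If $u\notin V_i$ lies in an end component, then
  $z(u)+h(u)\geq r_i(u)+\tau_u\cdot h$, with equality if $u\in R^\infty$.
\end{enumerate}

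\begin{lemma}\label{LEM:Certificate}
  We have $B_i=U_i$ on $R$ if and only if some $z,h$ satisfy
  \textup{(C1)--(C5)}. Any such $z$ agrees with $U_i$ on $R$.
\end{lemma}
\begin{proof}
  Suppose $z,h$ satisfy the conditions. By (C1) and (C3) we have
  $z(u)=\tau_u\cdot z$ for all $u\notin V_i$. Let $(u_k)_{k\geq0}$ be the play
  from a node $u\in R$ when Player~$i$ uses an arbitrary strategy against
  $\tau$. By (C2), $z(u_k)$ is a bounded supermartingale. It converges almost
  surely to a limit $z_\infty$ with $\operatorname{E}[z_\infty]\leq z(u)$. By
  (F1) the play almost surely remains in one maximal end component from some
  point on, and there $z=z_\infty$. Put $\delta_k=h(u_{k+1})-\tau_{u_k}\cdot h$
  if $u_k\notin V_i$, and $\delta_k=0$ otherwise. By (C4) and (C5), almost
  surely
  \[
    r_i(u_k)\leq z_\infty+h(u_k)-h(u_{k+1})+\delta_k
    \qquad\text{for all large }k .
  \]
  The $\delta_k$ are bounded martingale differences, so their averages tend to~0
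  almost surely. Thus the utility is almost surely at most $z_\infty$, and
  $B_i(u)\leq z(u)$. If Player~$i$ follows $\tau$, then the play stays in $R$
  and almost surely ends up in $R^\infty$. In that case $z(u_k)$ is a martingale
  and the displayed inequality is an equality for all large $k$. Hence
  $U_i(u)=z(u)\geq B_i(u)$.

  Conversely, suppose $B_i=U_i$ on $R$, and let $z=B_i$. Within an end component
  Player~$i$ can get from any node to any other with probability~1, which gives
  (C1). Condition (C3) and the inequalities of (C2) follow
  from~\eqref{EQ:Bellman}. For $u\in R$ we have
  $z(u)=U_i(u)=\tau_u\cdot U_i=\tau_u\cdot z$, which forces the equalities of
  (C2). On each maximal end component take $g$ and $h$ from (F2), and let $h=0$
  elsewhere. Since $z\geq g$ on the component, the inequalities of (C4) and (C5)
  hold.

  Finally, let $K\subseteq R$ be a recurrent class, with invariant distribution
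  $\mu>0$. On $K$ we have $z=U_i=\sum_{u\in K}\mu(u)r_i(u)$. Sum the
  inequalities (C4) with weights $\mu(u)\tau_u(w)$ and the inequalities (C5)
  with weights $\mu(u)$, over $u\in K$. The terms in $h$ cancel by invariance,
  and the two sides of the sum are equal. So every inequality of positive weight
  is an equality, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Two}]
  Guess a non-empty support $\supp(u)\subseteq\Nout(u)$ for each
  $u\in V_1\cup V_2$. Let $R$ be the set of reached nodes in the case of NE, and
  the set of accessible nodes in the case of SPE. The sets $R$ and $R^\infty$
  and the maximal end components of both players depend only on the supports,
  and can be computed in polynomial time. By Lemmas~\ref{LEM:Basic}
  and~\ref{LEM:Certificate} we must decide whether there are a profile $\tau$
  with these supports and functions $z_1,h_1,z_2,h_2$ such that, for $i=1,2$,
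  the pair $z_i,h_i$ satisfies (C1)--(C5) for Player~$i$ and $z_i(u_0)$ is at
  least the demand of Player~$i$.

  Let $u$ be a node of one player and let $i$ be the other player. The unknown
  distribution $\tau_u$ does not occur in the conditions for the owner of $u$.
  It occurs exactly once in the conditions for Player~$i$, in either (C3) or
  (C5), in a term $\tau_u\cdot f$ with $f\in\{z_i,h_i\}$. Replace this term by a
  new variable $\xi_u$. There is a distribution $\tau_u$ with support exactly
  $\supp(u)$ and $\tau_u\cdot f=\xi_u$ if and only if
  \begin{itemize}
  \item $f(w)=\xi_u$ for all $w\in\supp(u)$, or
  \item $f(w)<\xi_u<f(w')$ for some $w,w'\in\supp(u)$.
  \end{itemize}
  For each $u$, guess which case applies, and in the second case guess $w$ and
  $w'$. The distributions at chance nodes are constants. What remains is
  therefore a system of linear equations and of weak and strict linear
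  inequalities with rational coefficients, and its feasibility is decided in
  polynomial time by linear programming.

  A feasible system of this kind has a rational solution of polynomial bit
  length. Given that solution, each $\tau_u$ is found from another such system.
\end{proof}

\begin{corollary}
  Deciding whether a 2-player recursive game has a stationary NE is
  \NP-complete.
\end{corollary}
\begin{proof}
  For membership, omit the demands in the proof above. For hardness we use an
  example of Solan and Vieille~\cite{SV}, started at a random node. The game $H$
  has the nodes $t_1=\nd{1}{(-1,2)}{t_2}$ and $t_2=\nd{2}{(-2,1)}{t_1}$, and an
  initial chance node leading to each with probability $\frac12$. Consider a
  stationary NE, and let $p_i$ be the probability of the terminal in $t_i$. If
  $p_2>0$, then Player~1 must have $p_1=1$, and then Player~2 must have $p_2=0$.
  If $p_2=0$, then Player~1 must have $p_1=0$, and then Player~2 must have
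  $p_2>0$. So $H$ has no stationary NE. Given a 2-player tree game with demands,
  shift its terminal rewards so that the demands become $\gamma$, and apply
  Lemma~\ref{LEM:Star}.
\end{proof}

For deterministic acyclic games the step from two to three players is larger
still. For trees the following is due to Littman~et~al.~\cite{LRTZ}.

\begin{proposition}
  Whether a deterministic acyclic 2-player recursive game has a stationary NE
  meeting given payoff demands can be decided in polynomial time.
\end{proposition}
\begin{proof}
  Let $\lambda_i(u)$ be the value at $u$ of the zero-sum game in which
  Player~$i$ maximizes and the other player minimizes the payoff of Player~$i$.
  It is computed by backward induction. Write $\lambda=(\lambda_1,\lambda_2)$
  and $r=(r_1,r_2)$. We claim that the required NE exists if and only if there
  is a path from $u_0$ to a terminal $t$ such that $r(t)$ meets the demands and
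  $\lambda(u)\leq r(t)$ for all $u$ on the path. This is checked by one graph
  search for each $t$.

  In a stationary NE, all successors used at a reached node $u$ give its owner
  the same payoff as $u$ does, and one of them gives the other player at least
  as much as $u$ does. Following such successors from $u_0$ gives a path to a
  terminal $t$ along which $U$ is non-decreasing. By Lemma~\ref{LEM:Basic} its
  nodes satisfy $\lambda(u)\leq U(u)\leq r(t)$.

  Conversely, let both players follow the given path at its nodes and elsewhere
  move to a successor minimizing the value of the other player. The set
  $\{u\mid\lambda_i(u)\leq r_i(t)\}$ contains the path. It is closed under all
  moves of Player~$i$ and under the prescribed moves of the other player. So
  Player~$i$ cannot get more than $r_i(t)$.
\end{proof}

\section{Equilibria in Tree Games}
In a tree game every strategy is stationary. The reduction of
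Section~\ref{SEC:Three} depends on nodes with several predecessors and does not
apply. With many players, however, the demands can be used to copy values
between subtrees.

\begin{theorem}\label{THM:Tree}
  When the number of players is part of the input, deciding whether a tree game
  has a NE meeting given payoff demands is \cETR-complete. This holds even for
  deterministic tree games of depth~3 with rewards in $\{0,1\}$ in which only
  two players move. The same is true for SPE.
\end{theorem}
\begin{proof}
  Membership follows from~\cite[Theorem~1]{HS}. Let $\calS$ be an instance of
  \AndOr. At the root Player~1 chooses one of $K$ subtrees, namely a subtree
  $T_k$ for each variable $x_k$ and a subtree $T_e$ for each equation $e$. In
  each subtree Player~2 moves \emph{left} or \emph{right}, and then Player~1
  moves \emph{up} or \emph{down}. Player~1 always receives~0, and Player~2
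  receives~1 exactly when the last move is up. We identify a subtree with its
  set of four leaves.

  For a set $F$ of leaves, a condition $\Pr[F]\geq\theta$ is the demand of an
  additional player who never moves and receives~1 exactly on $F$. We impose
  $\Pr[T]\geq1/K$ for each of the $K$ subtrees $T$, so each has probability
  exactly $1/K$. Put $x_k=\Pr[\text{left}\mid T_k]$. Lower bounds on the
  probabilities of the left and the right halves of the subtrees $T_k$ then
  express $x_0=\frac12$ and $2^{-8}\leq x_k\leq\frac12$. For $F\subseteq T$ and
  $F'\subseteq T'$ in different subtrees, the equation $\Pr[F]=\Pr[F']$ is
  expressed by
  \[
    \Pr[F\cup(T'\setminus F')]\geq1/K\qquad\text{and}\qquad
    \Pr[F'\cup(T\setminus F)]\geq1/K .
  \]
  For an equation $e$ of the form $x_k=x_ix_j$ we impose in this way
  \[
    \Pr[\text{left}\mid T_e]=x_i,\qquad\Pr[\text{up}\mid T_e]=x_j,\qquad
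    \Pr[\text{left and up}\mid T_e]=x_k .
  \]
  For $x_k=x_i\oplus x_j$ we use the event ``left or up'' in the last condition.

  In a NE meeting these demands every $T_e$ is reached. There Player~2 either
  uses only one move, or is indifferent, in which case up has the same
  probability after both moves. Either way the events left and up are
  independent given $T_e$. Hence $x$ is a solution of $\calS$.

  Conversely, given a solution $x$, let Player~1 choose a subtree uniformly. In
  $T_k$, let Player~2 move left with probability $x_k$ and let Player~1 always
  move up. In $T_e$, let Player~2 move left with probability $x_i$ and let
  Player~1 move up with probability $x_j$ after either move. The owner of every
  node is indifferent, so this is a SPE, and it meets the demands.
\end{proof}

\section{Conclusion}
For stationary equilibria with payoff demands, perfect information recursive
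games behave like games in strategic form: the problem is \NP-complete for two
players and \cETR-complete from three players on. The hardness needs no cycles,
no chance nodes, and no rewards other than 0 and~1. The proof of
Theorem~\ref{THM:Tree} uses an unbounded number of players, and we do not know
whether the problem for tree games is in \NP\ for any fixed $m\geq3$. Our
results also leave open the question of Hansen and S{\o}lvsten about the
complexity of history-dependent NE with payoff demands in acyclic games.

\end{document}
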